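\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uA}{\underline{A}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\pma}{p_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\me}{\mathrm{e}}
\newcommand{\da}{\downarrow}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\form}[1]{\langle x,#1x\rangle}
\DeclareMathOperator{\diag}{diag}

\title{Extreme eigenvalues of sparse inhomogeneous Erd\H{o}s--R\'enyi graphs: a short proof}
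\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benaych-Georges, Bordenave, and Knowles proved that, in an inhomogeneous Erd\H{o}s--R\'enyi graph with mean degrees $o(\log n)$, the extreme eigenvalues of the centred adjacency matrix are close to plus or minus the square roots of the largest degrees. We give a short, self-contained proof of their theorem, with the same hypotheses and the same error term. The main step is an explicit bound on the centred adjacency matrix in terms of the degree matrix. It follows from the second moment of a determinant divided by a matching polynomial, and it replaces the regularization theorem of Le, Levina, and Vershynin on which the original proof depends.
\end{abstract}

\section{Introduction}

This note gives an elementary explanation of why the largest degrees of a sparse random graph determine the edges of its spectrum. Let $A$ be the adjacency matrix of a graph on $n$ vertices with independent edges and maximal mean degree $d\ll\log n$, and let $\uA:=A-\E A$. A star with $s$ leaves has the eigenvalues $\pm\sqrt s$, so a vertex of unusually large degree is expected to produce two unusually large eigenvalues. The difficulty is to show that nothing else does.

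For the largest eigenvalue of the homogeneous graph $G(n,d/n)$, the role of the largest degree was identified by Krivelevich and Sudakov \cite{KS}. Benaych-Georges, Bordenave, and Knowles \cite{BBK} treated inhomogeneous graphs and proved, roughly speaking, that
\begin{equation}\label{informal}
\lambda_k(\uA)\approx\sqrt{D_k^{\da}}\approx-\lambda_{n+1-k}(\uA)\,,\qquad k\le n^{1-\eps}\,,
\end{equation}
where $D_k^{\da}$ is the $k$-th largest degree. They extract disjoint stars from the graph and bound the remainder by a theorem of Le, Levina, and Vershynin \cite[Theorem 2.1]{LLV}. That theorem carries the main difficulty. Its proof uses Grothendieck--Pietsch factorization within an iterative decomposition of the graph. The earlier bound of Feige and Ofek \cite{FO} uses the net argument of Kahn and Szemer\'edi.

Later work has reached other regimes and finer scales. For homogeneous graphs, see \cite{ADK,TY} for $d\asymp\log n$ and \cite{HM} for constant $d$. In \cite{ADK} the vertices of small degree are controlled by an Ihara--Bass formula and the high-moment estimate on the nonbacktracking matrix from \cite{BBK2}. Buc-d'Alch\'e and Knowles \cite{BK} avoid these tools by pruning the graph to a forest, for a model with essentially rank-one edge probabilities whose average degree is at most a small power of $\log n$.

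We prove the theorem of \cite{BBK} without using any earlier result on random graphs or random matrices. There are two steps. The first is the inequality
\begin{equation}\label{key_intro}
\pm\uA\le 5r+\frac{2}{r}D\,,
\end{equation}
where $D$ is the diagonal matrix of degrees and $r$ is a parameter (Theorem \ref{th:form}). It controls all vertices of small degree at once. By symmetrization, it suffices to prove such a bound for a graph with random signs on its edges. We divide the relevant determinant by its average over the signs. The quotient equals $1$ plus a sum of orthogonal terms indexed by families of disjoint cycles. Its variance is therefore small, and this keeps the determinant from vanishing. The only information needed about the graph is the expected number of cycles of each length.

In the second step we consider the block $B$ of $A$ that joins vertices of large degree to vertices of small degree. By \eqref{key_intro} and a first moment estimate, $\uA$ is close to $B+B^*$. A bound on row sums shows that $BB^*$ is close to $D$, and \eqref{informal} follows.

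Several ideas are borrowed. The splitting of the vertices by degree, and the fact that few vertices of large degree lie close together, come from \cite{KS,BBK}. An inequality of the form \eqref{key_intro} is proved for homogeneous graphs, by the nonbacktracking method, in \cite[Proposition 6.1]{ADK}. Bordenave, Chafa\"{\i}, and Garc\'{\i}a-Zelada \cite{BCG} bounded a spectral radius through the second moment and the zeros of a characteristic polynomial. Closest to our first step is the work of Mohanty and Rajaraman \cite{MR}. They treat Hermitian matrices in this way through the determinant of the nonbacktracking matrix, and they point out that multiplying a determinant by a well-chosen zero-free function may help. Our choice is the reciprocal of a matching polynomial with degree-dependent vertex weights. It rests on the identity of Godsil and Gutman \cite{GG} and the recursion of Heilmann and Lieb \cite{HL}, which were combined in \cite{MSS} to produce good signings of a graph. The link between determinants and matchings is also central to the recent work of Koehler and Leung \cite{KL} on Wigner matrices; see also \cite{HS}. Our contribution is to obtain \eqref{key_intro} directly from these ideas, and with it a short proof of \eqref{informal}.

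The results are stated in the rest of this introduction. In Section \ref{sec:proof} we deduce them from \eqref{key_intro}. Section \ref{sec:form}, which is independent of Section \ref{sec:proof}, contains the proof of \eqref{key_intro}.

\paragraph{Notation.}
We write $[n]:=\{1,\dots,n\}$. A real symmetric matrix $H$ has eigenvalues $\lambda_1(H)\ge\dots\ge\lambda_n(H)$, and $\|\cdot\|$ is the operator norm. We use three facts from linear algebra. The norm of a matrix is at most its Hilbert--Schmidt norm. The norm of a symmetric matrix is at most its largest absolute row sum. Symmetric matrices satisfy Weyl's inequality $|\lambda_k(H)-\lambda_k(H')|\le\|H-H'\|$.

\subsection{Model and assumptions}

Let $A$ be a symmetric $n\times n$ matrix whose entries $(A_{ij})_{i\le j}$ are independent Bernoulli variables with parameters $p_{ij}$. It is the adjacency matrix of a graph $G$ on $[n]$, possibly with loops. The degrees are $D_i:=\sum_jA_{ij}$, their decreasing rearrangement is $D_1^{\da}\ge\dots\ge D_n^{\da}$, and $D:=\diag(D_1,\dots,D_n)$. Set
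\[
\pma:=\max_{i\ne j}p_{ij}\,,\qquad d:=\max_i\sum_jp_{ij}\,,\qquad L_k:=\frac{\log(n/k)}{\log((\log n)/d)}\,.
\]
Outside Section \ref{sec:form} we assume, as in \cite{BBK}, that
\begin{equation}\label{hyp}
\kappa\le d\le\eta\log n\qquad\text{and}\qquad\pma\le n^{-1+\eta}\,,
\end{equation}
where $\kappa>0$ is fixed and $\eta\in(0,1)$.

\begin{definition}
All limits are taken as $n\to\infty$ and $\eta\to0$, uniformly over the families $(p_{ij})$ satisfying \eqref{hyp}. Rates may depend on $\kappa$ and on parameters declared to be fixed. An event holds \emph{with high probability} (w.h.p.) if its probability is $1-o(1)$ in this sense.
\end{definition}

This agrees with the notion of high probability in \cite{BBK}. In particular, we may always suppose that $n$ is large and $\eta$ is small.

\subsection{Eigenvalues and degrees}

The following is the main theorem of \cite{BBK} (Theorem 1.2 there). It is stated there for $k\le n^{1-\eps}$, with an unspecified universal constant in place of $5$.

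\begin{theorem}\label{th:main}
Fix $\eps\in(0,1)$. Under \eqref{hyp}, w.h.p., for all $1\le k\le n/2$,
\begin{align}
\Bigl|\lambda_k(\uA)-\sqrt{D_k^{\da}}\Bigr|&\le5\sqrt{n\pma}+\eps\sqrt{L_1}\,,\label{main1}\\
\Bigl|\lambda_{n+1-k}(\uA)+\sqrt{D_k^{\da}}\Bigr|&\le5\sqrt{n\pma}+\eps\sqrt{L_1}\,.\label{main2}
\end{align}
\end{theorem}

\subsection{Consequences for graphs with comparable mean degrees}

To locate the eigenvalues, it remains to locate the degrees. Suppose that
\begin{equation}\label{comparable}
\sum_{j\ne i}p_{ij}\ge d/2\qquad\text{for all }i\in[n]\,.
\end{equation}
In \cite{BBK} all mean degrees are assumed equal for this purpose. We leave out the term $j=i$ so that the mean degree cannot be carried by the loop alone.

\begin{proposition}\label{prop:degrees}
Fix $\eps\in(0,1)$. Under \eqref{hyp} and \eqref{comparable}, w.h.p., $|D_k^{\da}-L_k|\le\eps L_1$ for all $k\in[n]$.
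\end{proposition}

This proposition is not used in the proof of Theorem \ref{th:main}, and finer results on the degrees can be found in \cite{BBK}. Since $L_k\ge\eps L_1$ for $k\le n^{1-\eps}$, applying the theorem and the proposition with a small enough parameter gives the following.

\begin{corollary}
Fix $\eps,\eps'\in(0,1)$. Under \eqref{hyp}, \eqref{comparable}, and $n\pma\le\eta L_1$, w.h.p., for all $k\le n^{1-\eps}$ both $\lambda_k(\uA)/\sqrt{L_k}$ and $-\lambda_{n+1-k}(\uA)/\sqrt{L_k}$ lie in $[1-\eps',1+\eps']$.
\end{corollary}

\section{From the largest degrees to the extreme eigenvalues}\label{sec:proof}

Set $u:=(\log n)/d\ge1/\eta$. Then
\begin{equation}\label{scales}
u^{L_1}=n\,,\qquad\frac{L_1}{d}=\frac{u}{\log u}\to\infty\,,\qquad L_1\to\infty\,,
\end{equation}
where the last limit uses $d\ge\kappa$. Moreover, $d=n^{o(1)}$ and $\pma\le n^{-1+o(1)}$.

Let $X$ be a sum of independent Bernoulli variables with $\E X\le d$. For $s\ge d$ we have $\E(s/d)^X\le\me^{s-d}$, and hence Chernoff's bound $\p(X\ge s)\le(\me d/s)^s$. By \eqref{scales}, for each fixed $a>0$,
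\begin{equation}\label{chernoff}
\p(X\ge aL_1)\le\Bigl(\frac{\me\log u}{au}\Bigr)^{aL_1}=n^{-a+o(1)}\,.
\end{equation}

\subsection{Proof of Theorem \ref{th:main}}

Deleting the loops changes $\uA$ by a matrix of norm at most $1$, and each $D_k^{\da}$ by at most $1$. The left-hand sides of \eqref{main1} and \eqref{main2} thus change by at most $2$. In this subsection we assume that $p_{ii}=0$ for all $i$, and we add this error at the end. We keep the original values of $d$ and $L_1$, so that $d$ is an upper bound on the mean degrees.

Fix $\delta:=(\eps/9)^2$ and $m:=\lceil3/\delta\rceil$, and define
\[
t:=\delta L_1\,,\qquad\cV:=\{i\in[n]:D_i\ge t\}\,.
\]
By \eqref{scales}, $t\to\infty$ and $t/d\to\infty$.

\begin{lemma}\label{lem:geometry}
The following statements hold w.h.p.
\begin{itemize}
\item[(a)] Every ball of radius $2$ in $G$ contains fewer than $m$ vertices of $\cV$.
\item[(b)] Any two distinct vertices have at most two common neighbours.
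\item[(c)] $\sum_{i\in\cV}\sum_jp_{ij}^2\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
If (a) fails, then $G$ contains a tree with at most $2m+1$ vertices, $m$ of which are in $\cV$. Mark these $m$ vertices. Each of them has at least $t-2m\ge t/2$ neighbours outside the tree.

Now fix a tree $T$ with vertices in $[n]$, and $m$ marked vertices of $T$. The event $\{T\subset G\}$ and the numbers of neighbours of the marked vertices outside $T$ depend on disjoint sets of edges, so they are independent. By \eqref{chernoff}, the probability that $T\subset G$ and all these numbers are at least $t/2$ is at most
\[
\p(T\subset G)\,n^{-m\delta/2+o(1)}\le\p(T\subset G)\,n^{-3/2+o(1)}\,.
\]
The sum of $\p(T\subset G)$ over all copies of a given tree with $s$ vertices is at most $nd^{s-1}$, as one sees by summing over one leaf at a time. The number of isomorphism classes and of markings is bounded in terms of $m$. Hence (a) fails with probability at most $n^{-1/2+o(1)}$.

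The probability that (b) fails is at most
\[
\sum_{i\ne j}\Bigl(\sum_kp_{ik}p_{kj}\Bigr)^3\le n^2(d\pma)^3\le n^{-1+o(1)}\,.
\]
By \eqref{chernoff}, the sum in (c) has expectation at most $d\pma\,\E|\cV|\le n^{-\delta+o(1)}$, so (c) follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $Q$ be the coordinate projection onto $\cV$, and set $\oQ:=I-Q$ and $B:=QA\oQ$. We work on the event of Lemma \ref{lem:geometry}.

We first compare $\uA$ with $B+B^*$. With $P:=\E A$ we have
\begin{equation}\label{decomposition}
\uA-(B+B^*)=\oQ\,\uA\,\oQ+QAQ-QP-\oQ PQ\,.
\end{equation}
Apply Theorem \ref{th:form} below with $r:=\sqrt t+\sqrt{n\pma}\ge2\sqrt d$. Since $r^6\ge n\pma t^2$, its conclusion fails with probability at most $200(d/t)^2=o(1)$. All degrees outside $\cV$ are less than $t$. Taking vectors supported outside $\cV$ in \eqref{form}, we therefore get, w.h.p.,
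\[
\|\oQ\,\uA\,\oQ\|\le5r+2t/r\le5\sqrt{n\pma}+7\sqrt t\,.
\]
By (a), the row sums of $QAQ$ are at most $m$. By (c), each of the last two matrices in \eqref{decomposition} has Hilbert--Schmidt norm at most $1$. Thus
\begin{equation}\label{compare1}
\|\uA-(B+B^*)\|\le5\sqrt{n\pma}+7\sqrt t+m+2\,.
\end{equation}

Next we compare $BB^*$ with $D$. For $i,j\in\cV$, the entry $(BB^*)_{ij}$ counts the vertices outside $\cV$ adjacent to both $i$ and $j$. All other entries vanish. Consider row $i$ of $D-BB^*$. If $i\notin\cV$, its absolute sum is $D_i<t$. If $i\in\cV$, its diagonal entry is the number of neighbours of $i$ in $\cV$, which is at most $m$ by (a). By (a) and (b), it has at most $m$ other nonzero entries, each of absolute value at most $2$. Hence $\|D-BB^*\|\le\max(t,3m)=t$. Let $s_k:=\sqrt{\lambda_k(BB^*)}$ be the singular values of $B$. Weyl's inequality and the bound $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$ give
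\begin{equation}\label{compare2}
\Bigl|s_k-\sqrt{D_k^{\da}}\Bigr|\le\sqrt t\qquad\text{for all }k\in[n]\,.
\end{equation}

The matrix $B+B^*$ is block off-diagonal for the partition of $[n]$ into $\cV$ and its complement. Its nonzero eigenvalues are therefore the nonzero singular values of $B$, each taken with both signs. As $B$ has rank at most $\min(|\cV|,n-|\cV|)\le n/2$, we obtain
\[
\lambda_k(B+B^*)=s_k=-\lambda_{n+1-k}(B+B^*)\qquad\text{for }k\le n/2\,.
\]
Combine this with \eqref{compare1}, \eqref{compare2}, and Weyl's inequality, and add $2$ for the loops. The left-hand sides of \eqref{main1} and \eqref{main2} are then at most
\[
5\sqrt{n\pma}+8\sqrt t+m+4\le5\sqrt{n\pma}+9\sqrt t=5\sqrt{n\pma}+\eps\sqrt{L_1}\,.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:degrees}}

Set $\theta:=\eps/3$ and $N(a):=|\{i:D_i\ge aL_1\}|$. We claim that, for each fixed $a>0$, w.h.p.,
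\begin{equation}\label{counting}
N(a)<n^{1-a+\theta}\,,\qquad\text{and}\qquad N(a)\ge n^{1-a-2\theta}\quad\text{if }a\le1-2\theta\,.
\end{equation}
The upper bound follows from \eqref{chernoff} and Markov's inequality.

For the lower bound, choose a set $J$ of $\lceil n^{1-\theta}\rceil$ vertices and put $s:=\lceil aL_1\rceil$. The variables $X_i:=\sum_{j\notin J}A_{ij}$, $i\in J$, are independent. Since $(|J|+s)\pma=o(1)$, the hypothesis \eqref{comparable} gives $\E X_i-s\pma\ge d/4$. Choosing $s$ distinct neighbours one after the other, and using $1-p\ge\me^{-2p}$ for $0\le p\le1/2$, we find
\[
\p(X_i=s)\ge\me^{-2d}\,\frac{(\E X_i-s\pma)^s}{s!}\ge\me^{-2d}\Bigl(\frac{d}{4s}\Bigr)^s=n^{-a-o(1)}\,,
\]
by \eqref{hyp} and \eqref{scales}. The number of $i\in J$ with $X_i=s$ thus has mean at least $n^{1-a-\theta-o(1)}$, which tends to infinity, and variance at most its mean. Chebyshev's inequality completes the proof of \eqref{counting}.

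W.h.p., \eqref{counting} holds simultaneously for all multiples $a$ of $\theta$ in $(0,3]$. Given $k\in[n]$, write $k=n^{1-b}$, so that $L_k=bL_1$. For the multiple $a$ of $\theta$ in $[b+\theta,b+2\theta)$ we have $N(a)<k$, whence $D_k^{\da}\le(b+2\theta)L_1$. For the multiple $a$ in $(b-3\theta,b-2\theta]$ we have $a\le0$ or $N(a)\ge k$, and in both cases $D_k^{\da}\ge(b-3\theta)L_1$. \qed

\section{A quadratic form inequality}\label{sec:form}

The following estimate is nonasymptotic and does not require \eqref{hyp}.

\begin{theorem}\label{th:form}
Let $d>0$, and suppose that $p_{ii}=0$ and $\sum_jp_{ij}\le d$ for all $i$. Let $r\ge2\sqrt d$. With probability at least $1-200\,n\pma d^2/r^6$, every unit vector $x\in\R^n$ satisfies
\begin{equation}\label{form}
|\form{\uA}|\le5r+\frac2r\form{D}\,.
\end{equation}
\end{theorem}

We first prove a version for a deterministic graph with random signs. By a \emph{cycle} of a simple graph we mean a connected $2$-regular subgraph $\gamma$. Its length is denoted by $|\gamma|\ge3$.

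\begin{lemma}[Random signs]\label{lem:signs}
Let $\Gamma$ be a simple graph on $[n]$ with degree matrix $\Delta=\diag(\Delta_1,\dots,\Delta_n)$. Let $S$ be the symmetric matrix obtained from its adjacency matrix by giving the edges independent uniform signs. Let $r>0$ and
\[
Z:=\sum_{\gamma\text{ cycle of }\Gamma}r^{-2|\gamma|}\,.
\]
With probability at least $1-32Z$, every unit vector $x\in\R^n$ satisfies
\begin{equation}\label{signed}
|\form{S}|\le2r+\frac2r\form{\Delta}\,.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $Z\le1/32$. Set $w_i:=r+\Delta_i/r$ and $W:=\diag(w_1,\dots,w_n)$. It suffices to show that, with the stated probability, $\det(W-zS)\ne0$ for all $|z|\le1/2$. Indeed, $W$ is positive definite, so by continuity of the eigenvalues $W\pm S/2$ are then positive definite too. This gives \eqref{signed}.

\smallskip
\noindent\emph{The matching polynomial.}
For $U\subset[n]$ define
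\[
\mu_U(z):=\sum_M(-z^2)^{|M|}\prod_{i\in U\setminus V(M)}w_i\,.
\]
Here $M$ ranges over the sets of pairwise disjoint edges of $\Gamma$ contained in $U$, including the empty set, and $V(M)$ is the set of vertices covered by $M$. In particular $\mu_\emptyset=1$. We claim that
\begin{equation}\label{ratio}
|\mu_U(z)|\ge r\,|\mu_{U\setminus\{i\}}(z)|\qquad\text{for all }i\in U\text{ and all complex }|z|\le1\,.
\end{equation}
Distinguishing whether $i$ is covered by $M$, and by which edge, we get
\[
\mu_U=w_i\,\mu_{U\setminus\{i\}}-z^2\sum_{j\in U,\ j\sim i}\mu_{U\setminus\{i,j\}}\,,
\]
where $\sim$ denotes adjacency in $\Gamma$. The sum has at most $\Delta_i$ terms, and it is empty if $|U|=1$. By induction on $|U|$, each term has modulus at most $|\mu_{U\setminus\{i\}}|/r$. Since $w_i-\Delta_i/r=r$, this proves \eqref{ratio}. Iterating \eqref{ratio} gives $|\mu_{[n]}(z)|\ge r^n$ for $|z|\le1$. Hence
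\[
f(z):=\frac{\det(W-zS)}{\mu_{[n]}(z)}
\]
is holomorphic in a neighbourhood of the closed unit disc.

\smallskip
\noindent\emph{The second moment.}
Expand $\det(W-zS)$ over permutations. A fixed point $i$ contributes the factor $w_i$, and a transposition along an edge contributes $-z^2$. A cycle $\gamma$ of $\Gamma$ contributes $-z^{|\gamma|}\prod_{e\in\gamma}S_e$ for each of its two orientations. Summing first over the fixed points and transpositions, we obtain the classical expansion (compare \cite[Chapter 2]{God})
\[
\det(W-zS)=\sum_F(-2)^{|F|}\,z^{|V(F)|}\,S_F\;\mu_{[n]\setminus V(F)}(z)\,.
\]
Here $F$ ranges over the families of vertex-disjoint cycles of $\Gamma$, $|F|$ is the number of cycles in $F$, $V(F)$ is the set of their vertices, and $S_F$ is the product of the signs of their edges.

The empty family contributes $\mu_{[n]}(z)$. Distinct families have distinct edge sets, so the random variables $S_F$ are orthonormal. The polynomials $\mu_U$ do not depend on the signs, and \eqref{ratio} gives $|\mu_{[n]\setminus V(F)}/\mu_{[n]}|\le r^{-|V(F)|}$. Therefore, for $|z|=1$,
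\begin{equation}\label{variance}
\E|f(z)-1|^2\le\sum_{F\ne\emptyset}\,\prod_{\gamma\in F}4r^{-2|\gamma|}\le\prod_\gamma\bigl(1+4r^{-2|\gamma|}\bigr)-1\le\me^{4Z}-1\le8Z\,.
\end{equation}

\smallskip
\noindent\emph{Absence of zeros.}
Suppose that $f(z_0)=0$ for some $|z_0|\le1/2$. Cauchy's integral formula and the Cauchy--Schwarz inequality then give
\[
1=|f(z_0)-1|^2\le4\int_0^{2\pi}|f(\me^{\mathrm i\varphi})-1|^2\,\frac{\mathrm d\varphi}{2\pi}\,.
\]
By \eqref{variance}, the right-hand side has expectation at most $32Z$. By Markov's inequality, such a zero exists with probability at most $32Z$.
\end{proof}

We pass from $S$ to $\uA$ by the standard device of symmetrization with an independent copy (see for instance \cite[Section 6.1]{LT}).

\begin{proof}[Proof of Theorem \ref{th:form}]
Let $A'$ be an independent copy of $A$, with degree matrix $D'$ and centred version $\uA'$. Set $S:=A-A'=\uA-\uA'$, and let $\Gamma$ be the graph of the nonzero entries of $S$. Given $\Gamma$, these entries are independent uniform signs, up to the symmetry of $S$. The degrees of $\Gamma$ satisfy $\Delta_i\le D_i+D_i'$.

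The edges of $\Gamma$ are independent and have probabilities at most $2p_{ij}$. A cycle of length $\ell$ corresponds to $2\ell\ge6$ sequences of distinct vertices $(i_1,\dots,i_\ell)$. Bound the probability of the edge $\{i_\ell,i_1\}$ by $2\pma$, and then sum over $i_\ell,\dots,i_1$ in this order. This shows that the expected number of cycles of length $\ell$ is at most $\frac13n\pma(2d)^{\ell-1}$. Since $2d/r^2\le1/2$,
\[
\E Z\le\frac{n\pma}{3}\sum_{\ell\ge3}\frac{(2d)^{\ell-1}}{r^{2\ell}}\le\frac{3n\pma d^2}{r^6}\,.
\]
By Lemma \ref{lem:signs}, applied conditionally on $\Gamma$, the probability that \eqref{signed} fails for some unit vector is at most $96\,n\pma d^2/r^6$.

Now fix a value of $A$ for which \eqref{form} fails, and a unit vector $x$ that violates it. Consider the function of $A'$ given by
\[
Y:=|\form{\uA'}|+\frac2r\form{D'}\,.
\]
The variable $\form{\uA'}$ is centred, with variance at most $4\sum_{i<j}p_{ij}x_i^2x_j^2\le2d$. Also $\E\form{D'}\le d$. Thus $\E Y\le\sqrt{2d}+2d/r\le3r/2$, and $Y\le3r$ with probability at least $1/2$. When $Y\le3r$, we have
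\[
|\form{S}|>5r+\frac2r\form{D}-|\form{\uA'}|\ge2r+\frac2r\form{(D+D')}\ge2r+\frac2r\form{\Delta}\,,
\]
so that \eqref{signed} fails. Averaging over $A$, we conclude that the failure probability of \eqref{form} is at most twice that of \eqref{signed}, hence at most $192\,n\pma d^2/r^6$.
\end{proof}

\begin{remark}
The theorem of \cite{LLV} allows arbitrary reductions of the edge weights around a small set of vertices, and its failure probability is polynomially small in $n$. Theorem \ref{th:form} makes neither claim, and Theorem \ref{th:main} needs neither.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{ADK} J.~Alt, R.~Ducatez, and A.~Knowles. Extremal eigenvalues of critical Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.} 49, 2021. arXiv:1905.03243.

\bibitem{BBK} F.~Benaych-Georges, C.~Bordenave, and A.~Knowles. Largest eigenvalues of sparse inhomogeneous Erd\H{o}s--R\'enyi graphs. \emph{Ann. Probab.} 47, 2019. Numbering as in arXiv:1704.02953.

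\bibitem{BBK2} F.~Benaych-Georges, C.~Bordenave, and A.~Knowles. Spectral radii of sparse random matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56, 2020. arXiv:1704.02945.

\bibitem{BCG} C.~Bordenave, D.~Chafa\"{\i}, and D.~Garc\'{\i}a-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. \emph{Probab. Theory Related Fields} 182, 2022.

\bibitem{BK} T.~Buc-d'Alch\'e and A.~Knowles. Semilocalization for inhomogeneous random graphs. arXiv:2604.11682, 2026.

\bibitem{FO} U.~Feige and E.~Ofek. Spectral techniques applied to sparse random graphs. \emph{Random Structures Algorithms} 27, 2005.

\bibitem{God} C.~D. Godsil. \emph{Algebraic Combinatorics}. Chapman \& Hall, 1993.

\bibitem{GG} C.~D. Godsil and I.~Gutman. On the matching polynomial of a graph. In \emph{Algebraic Methods in Graph Theory}, North-Holland, 1981.

\bibitem{HS} Y.~Han and Z.~Song. A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices. arXiv:2611.25547, 2026.

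\bibitem{HL} O.~J. Heilmann and E.~H. Lieb. Theory of monomer-dimer systems. \emph{Comm. Math. Phys.} 25, 1972.

\bibitem{HM} E.~Hiesmayr and T.~McKenzie. The spectral edge of constant degree Erd\H{o}s--R\'enyi graphs. \emph{Random Structures Algorithms}, 2025.

\bibitem{KL} F.~Koehler and P.~K. Leung. Wigner matrices and the $\alpha$-determinant. arXiv:2611.30883, 2026.

\bibitem{KS} M.~Krivelevich and B.~Sudakov. The largest eigenvalue of sparse random graphs. \emph{Combin. Probab. Comput.} 12, 2003.

\bibitem{LLV} C.~M. Le, E.~Levina, and R.~Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms} 51, 2017. arXiv:1506.00669.

\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{MSS} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava. Interlacing families I: Bipartite Ramanujan graphs of all degrees. \emph{Ann. of Math.} 182, 2015.

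\bibitem{MR} S.~Mohanty and A.~Rajaraman. Eigenvalue bounds for random matrices via zerofreeness. arXiv:2509.25471, 2025.

\bibitem{TY} K.~Tikhomirov and P.~Youssef. Outliers in spectrum of sparse Wigner matrices. \emph{Random Structures Algorithms} 58, 2021.

\end{thebibliography}

\end{document}
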